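# Canonical Analysis of Condensation Beyond Factorised Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Majumdar and Zia found that the condensate in a factorised steady state with weights $f(m)\sim Am^{-\gamma}$ has a Gaussian peak for $\gamma>3$ and an anomalous peak for $2<\gamma<3$. We extend their analysis, with proofs, to steady states in any dimension in which these weights are coupled by a bounded finite-range interaction of arbitrary strength. Without assuming that the fluid is mixing or has a unique phase, we show that at high density one site carries the excess mass, and we find the partition function and the law of the condensate size. For $2<\gamma\le3$ the peak is the factorised scaling function averaged over collective fluctuations of the fluid. The two known shapes persist when the fluid is weakly mixing. Otherwise new condensates can appear. A critical planar Ising fluid of $L$ sites gives non-Gaussian fluctuations of order $L^{15/16}$ for every $\gamma>31/15$. A fluid with two phases gives a condensate of random macroscopic size, whose mean drops discontinuously as the density is raised.

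## 1 Introduction

In a mass transport model a conserved quantity hops at random between the sites of a lattice. Many such models condense: above a critical density the background fluid saturates and the excess gathers on one site. The standard example is the zero-range process, whose steady state is a product of single-site weights conditioned on the total mass [2, 3].

For weights $f(m)\sim Am^{-\gamma}$ with $\gamma>2$, Evans, Majumdar and Zia [1] computed the single-site mass distribution $p(m)$ in a system of $L$ sites. The condensate appears as a peak of area $1/L$ at the excess mass. It is Gaussian of width $L^{1/2}$ for $\gamma>3$, and a stable density of width $L^{1/(\gamma-1)}$ for $2<\gamma<3$. They closed by asking about steady states that do not factorise.

The factorised theory is now rigorous and very precise. The partition function is given by local large deviation theorems [4]. Armendáriz and Loulakis [5] proved that the sites other than the condensate are asymptotically independent in total variation; see also [6]. The onset of condensation is resolved in [7, 8]. All of this work rests on the product form.

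Steady states that factorise only over pairs of sites were introduced in [9], and extended to general graphs [10] and to larger clusters [11]. Their condensates have been studied mainly in one dimension, by transfer matrices, approximations and simulation. Big-jump asymptotics are also known for tail probabilities of sums of weakly dependent sequences [12], but these do not give the point probabilities that the canonical ensemble requires. We know of no previous derivation of the condensate peak for a general interacting fluid, or for one that has a phase transition of its own.

We consider the torus $(\mathbb Z/\ell\mathbb Z)^d$ with $d\ge1$ and $L=\ell^d$ sites, carrying masses $m_x\in\{0,1,2,\dots\}$. Write $S=\sum_xm_x$. The steady state is

$$
P(\mathbf m)=\frac{W(\mathbf m)\,1\{S=M\}}{Z(M,L)},\qquad W(\mathbf m)=e^{-H(\mathbf m)}\prod_xf(m_x),\qquad H(\mathbf m)=\sum_xU(\tau_x\mathbf m), \tag{1}
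$$

where $\tau_x$ is translation by $x$. The weights satisfy

$$
f(k)>0,\qquad \sum_kf(k)=1,\qquad f(k)\sim Ak^{-\gamma},\qquad\gamma>2. \tag{2}
$$

The interaction $U$ is any bounded function of the masses in the cube $\{0,\dots,R\}^d$ that saturates at large mass:

$$
\sup_{\mathbf m}|U(\mathbf m)-U(\min(\mathbf m,K))|\to0\quad\text{as }K\to\infty. \tag{3}
$$

The minimum is taken site by site. The factorised case is $U=0$.

Every measure (1) is the steady state of a local dynamics, by the construction of [9, 10, 11]. Let a particle hop from an occupied site $x$ to $y$ at rate $r(y-x)W(\mathbf m-\mathbf e_x)/W(\mathbf m)$, where $r$ is an irreducible finite-range jump law. The probability currents into and out of $\mathbf m$ both equal $Z^{-1}\sum_{x:m_x>0}W(\mathbf m-\mathbf e_x)$. So (1) is stationary, however strongly $r$ is biased.

Our proofs borrow the total variation formulation of [5], the truncation method of Fuk and Nagaev [13], and the sublattice conditioning of Dobrushin and Tirozzi [14]. That conditionally centred sums obey limit theorems even at a phase transition is known in the finite variance case [15]. The main new step is a resampling argument that separates the heavy-tailed part of the fluid mass from its collective part.

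Section 2 gives the grand canonical criterion, and Section 3 rewrites the mass as sums of conditionally independent variables. Section 4 states the results. Section 5 applies them to a model with Ising attraction, and Section 6 proves them in general. Three auxiliary proofs are in the appendices.

## 2 Criterion for Condensation: The Grand Canonical Fluid

By (2), the largest allowed fugacity is $1$. We call the corresponding grand canonical measure the *saturated fluid*:

$$
\nu(\mathbf m)=W(\mathbf m)/\Xi_L,\qquad \Xi_L=\sum_{\mathbf m}W(\mathbf m).
$$

Then $P=\nu(\,\cdot\mid S=M)$ and $Z(M,L)=\Xi_L\,\nu(S=M)$. We write $E$ for expectation under $\nu$, and $O_P,o_P$ for orders in probability. Constants $c,C>0$ do not depend on $L$. Distances are in the maximum norm. Throughout, $L\to\infty$ and $M/L\to\rho>0$.

Given all the other masses, $m_x$ has the law

$$
\nu(m_x=k\mid\text{rest})=f(k)\,h_x(k),\qquad C_0^{-1}\le h_x(k)\le C_0, \tag{4}
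$$

with $C_0=\exp(2(R+1)^d\|U\|_\infty)$. The factor $h_x(k)$ depends only on the other masses within distance $R$ of $x$. By (3), it converges as $k\to\infty$, uniformly in those masses, to a limit $h_x$. This limit measures how favourable site $x$ is to a large mass. Define

$$
\varphi_x=\sum_kkf(k)h_x(k),\qquad \Phi=\sum_x\varphi_x,\qquad s=\frac{\Phi}{L},\qquad \bar h=\frac1L\sum_xh_x. \tag{5}
$$

We call $\Phi$ the *collective mass*. It has the same mean as $S$, but its summands are bounded. If $U=0$, then $\Phi$ is deterministic and $\bar h=1$.

Let $\rho_-$ and $\rho_+$ be the least and greatest densities of translation-invariant infinite-volume Gibbs states for (4). These states are the tangent functionals of the pressure [16, Ch. 16]. Hence $\rho_\mp$ are the left and right derivatives at $t=0$ of $\lim L^{-1}\ln Ee^{t\Phi}$. Chernoff's bound gives, for every $\varepsilon>0$,

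$$
\nu\big(s\notin[\rho_--\varepsilon,\rho_++\varepsilon]\big)\le e^{-cL}. \tag{6}
$$

Let $m_{\max}$ be the largest mass. There is no condensate below $\rho_-$, as we prove in Appendix B.

**Proposition 1.** If $\rho<\rho_-$, then $P(m_{\max}\ge\delta L)\le e^{-cL}$ for every $\delta>0$ and all large $L$.

Call $\rho$ a *gap density* if, for some $\varepsilon>0$,

$$
\nu(|s-\rho|\le3\varepsilon)=o(L^{1-\gamma}). \tag{7}
$$

By (6), every $\rho>\rho_+$ is a gap density. Densities between coexisting phases can be gap densities too.

The pair $(s,\bar h)$ lies in a fixed compact set. We work along any sequence of sizes on which its law converges, and call the limit $\Pi$. If the translation-invariant Gibbs state is unique, the argument for (6) also applies to $\bar h$. Then $\Pi$ is a point mass at some $(\rho_c,h_c)$, and no subsequence is needed.

## 3 Interpretation as Sums of Conditionally Independent Variables

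A greedy colouring splits the torus into $\kappa=(2R+1)^d$ classes $B_1,\dots,B_\kappa$, such that sites of the same class are more than $R$ apart. Given the masses outside a class, the masses inside it are independent with the laws (4). We draw three consequences.

**Lemma 1.** Let $g_x$ be uniformly bounded functions, with $g_x$ depending only on masses within distance $R$ of $x$.

(a) If $E[g_x\mid m_y,\,y\ne x]=0$ for every $x$, then $\nu(|\sum_xg_x|>u)\le Ce^{-cu^2/L}$.

(b) If the masses of one class are redrawn from their conditional law, $\sum_xg_x$ changes by $O_P(L^{1/2})$.

*Proof.* For (a), the $g_x$ in a class are independent and centred given the masses outside it. Apply Hoeffding's inequality to each class. For (b), the sum is conditionally a function of independent variables, each of which can change it by $O(1)$. Its conditional variance is $O(L)$ by the Efron–Stein inequality. ∎

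The second consequence is that $S$ stays close to $\Phi$ unless some site is macroscopic. The proof is in Appendix A.

**Lemma 2.** For all $\varepsilon,n>0$ and all sufficiently small $\delta>0$,

$$
\nu(|S-\Phi|>\varepsilon L,\ m_{\max}\le\delta L)=O(L^{-n}),\qquad \nu(S<\Phi-\varepsilon L)\le Ce^{-cL}.
$$

By (4), $\nu(m_{\max}>u)\le CLu^{1-\gamma}$. Thus $m_{\max}=o_P(L)$ and $S-\Phi=o_P(L)$ under $\nu$.

The third consequence is that the law of $S$ is smooth on the scale

$$
a_L=L^{1/(\gamma-1)}\ \ (\gamma<3),\qquad a_L=(L\ln L)^{1/2}\ \ (\gamma=3),\qquad a_L=L^{1/2}\ \ (\gamma>3).
$$

**Lemma 3.** For $|t|\le\pi a_L$, both $|Ee^{itS/a_L}|$ and $|E[h_0e^{it(S-m_0)/a_L}]|$ are at most $Ce^{-c|t|}$.

*Proof.* Take the largest class and discard its sites within distance $R$ of $0$. At least $cL$ sites remain. Condition on all other masses. Each remaining site has a law $q\ge f/C_0$, so for $0<|u|\le\pi$ its characteristic function satisfies

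$$
1-|\hat q(u)|^2\ge\frac{f(0)}{C_0^2}\sum_kf(k)(1-\cos uk)\ge c\,u^2\sum_{1\le k\le\pi/|u|}k^{2-\gamma}.
$$

Put $u=t/a_L$ with $|t|\ge1$, and multiply by $L$. The right side is then at least $c|t|^{\gamma-1}$ if $\gamma<3$, and at least $ct^2$ if $\gamma>3$. If $\gamma=3$ it is at least $ct^2\ln(e\pi a_L/|t|)/\ln L$. In each case this is at least $c|t|$. Multiplying the independent factors proves the bound, which is trivial for $|t|\le1$. ∎

## 4 Nature of the Condensate: Summary of Results

Let $p(m)=P(m_0=m)$. For a gap density $\rho$, with $\varepsilon$ as in (7), put

$$
w=(\rho-s)^{-\gamma}\,1\{s<\rho-2\varepsilon\},\qquad I_k(\rho)=\int_{s<\rho}h^k(\rho-s)^{-\gamma}\,\Pi(ds,dh). \tag{8}
$$

The first two theorems hold for every interaction.

**Theorem 1 (size of the condensate).** Suppose that $\rho$ is a gap density and $I_1(\rho)>0$. Both conditions hold whenever $\rho>\rho_+$.

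(a) $Z(M,L)\sim\Xi_L\,A\,L^{1-\gamma}I_1(\rho)$.

(b) Draw a pair $(\mathbf m,x)$ with probability proportional to $\nu(\mathbf m)\,h_x\,w\,1\{S\le M\}$, and add $M-S$ particles at $x$. The total variation distance between the resulting law and $P$ tends to zero. In particular, the second largest mass is $O_P(L^{1/(\gamma-1)})$, and $m_{\max}/L$ converges in law to $\rho-s$, where $(s,h)$ has the law

$$
I_1(\rho)^{-1}\,h\,(\rho-s)^{-\gamma}\,1\{s<\rho\}\,\Pi(ds,dh). \tag{9}
$$

(c) If $m\to\infty$, $m/L\to y\in[0,\rho)$, and $\rho-y$ is a gap density, then $p(m)/f(m)\to I_2(\rho-y)/I_1(\rho)$.

(d) For every $\delta>0$, $\sup_{m\ge\delta L}La_L\,p(m)$ stays bounded. So no interaction makes the peak narrower in order of magnitude than the factorised one.

To describe the peak for $\gamma\le3$, set

$$
V^h_\gamma(z)=\frac1{2\pi}\int_{-\infty}^\infty e^{itz-h\Psi(t)}\,dt,\qquad
\Psi(t)=\begin{cases}-A\,\Gamma(1-\gamma)(-it)^{\gamma-1},&\gamma<3,\\ At^2/4,&\gamma=3.\end{cases} \tag{10}
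$$

For $\gamma<3$ this probability density is the scaling function of [1], with $A$ replaced by $hA$.

**Theorem 2 (shape of the condensate).** Let $2<\gamma\le3$ and let $\rho$ be as in Theorem 1. For every $\delta>0$, uniformly in $m\ge\delta L$,

$$
La_L\,p(m)=\frac{(L/m)^\gamma}{I_1(\rho)}\;E\left[\bar h\,V^{\bar h}_\gamma\!\left(\frac{m-M+\Phi}{a_L}\right)\right]+o(1). \tag{11}
$$

If $\Pi$ is a point mass at $(\rho_c,h_c)$, this becomes

$$
La_L\,p(m)=E\,V^{h_c}_\gamma\!\left(\frac{m-M+\Phi}{a_L}\right)+o(1). \tag{12}
$$

In that case, let $c_L/L\to\rho_c$ and $\delta<\rho-\rho_c$. Then $La_Lp(m)=V_\gamma^{h_c}((m-M+c_L)/a_L)+o(1)$ holds uniformly in $m\ge\delta L$ if and only if $\Phi-c_L=o_P(a_L)$.

The fluid is *weakly mixing* if the following holds for all finite $\Delta\subset D\subset\mathbb Z^d$. Changing the boundary condition outside $D$ changes the law of the masses in $\Delta$ by at most $C|\Delta|e^{-c\,\mathrm{dist}(\Delta,D^c)}$ in total variation. This holds for every $U$ when $d=1$, by Doeblin's coupling. It holds for small $\|U\|_\infty$ in every dimension, by Dobrushin's theorem [16, Ch. 8]. It implies that the Gibbs state is unique.

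**Theorem 3 (universality of the two known shapes).** Suppose the fluid is weakly mixing. For $\gamma\le3$ let $G=V_\gamma^{h_c}$. For $\gamma>3$ let $G$ be the centred Gaussian density of variance $\chi=\sum_x\mathrm{Cov}(m_0,m_x)$, computed in the Gibbs state; then $0<\chi<\infty$. Put $M_{ex}=M-\rho_cL$.

(a) If $\rho>\rho_c$, then uniformly in $m\ge\delta L$,

$$
La_L\,p(m)=G\big((m-M_{ex})/a_L\big)+o(1).
$$

If $m\to\infty$ and $m/M_{ex}\to y\in[0,1)$, then $p(m)\sim h_cf(m)(1-y)^{-\gamma}$.

(b) If $M_{ex}=o(a_L)$ and $m\to\infty$, then $p(m)/f(m)=h_c\,G(m/a_L)/G(0)+o(1)$.

For $U=0$ we have $h_c=1$, and $\chi$ is the variance of $f$. Theorem 3 then gives the condensed and critical scaling forms of [1] for integer masses.

## 5 Condensation in the Canonical Ensemble: A Solvable Interaction

Let $d\ge2$ and $f(0)=1/2$. Put $\sigma_x=1$ if $x$ is occupied and $\sigma_x=-1$ if it is empty, and take

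$$
H=-\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y,\qquad\beta\ge0, \tag{13}
$$

summed over nearest neighbours. Under $\nu$ the spins form an Ising model in zero field. Given the spins, the occupied sites carry independent masses with law $2f(k)$, $k\ge1$. Let $\mu$ be the mean of this law. Let $\beta_c$ be the critical coupling, $\sigma^*$ the spontaneous magnetisation, and $\Theta=\sum_x\sigma_x$. Then

$$
\rho_\pm=\mu(1\pm\sigma^*)/2 .
$$

**Theorem 4.**

(a) If $\beta<\beta_c$, Theorem 3 applies with $\rho_c=\mu/2$ and $h_c=1$.

(b) Let $d=2$, $\beta=\beta_c$ and $\rho>\rho_c=\mu/2$. The variables $\Theta/L^{15/16}$ are tight. Every subsequential limit $X$ is symmetric, is not identically zero, and satisfies $\Pr(|X|>u)\le Ce^{-cu^{16}}$, so it is not Gaussian. Along such a subsequence, with $z=(m-M_{ex})/a_L$ and $m\ge\delta L$,

$$
\begin{aligned}
&La_L\,p(m)=V^1_\gamma(z)+o(1)&&\text{if }\gamma<31/15,\\
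&La_L\,p(m)=\mathbb E\,V^1_\gamma(z+\mu X/2)+o(1)&&\text{if }\gamma=31/15,\\
&(m_{\max}-M_{ex})/L^{15/16}\to\mu X/2\ \text{ in law}&&\text{if }\gamma>31/15.
\end{aligned}
$$

(c) Let $\beta>\beta_c$. If $\rho_-<\rho<\rho_+$, there is a single condensate and $m_{\max}/L\to\rho-\rho_-$ in probability. If $\rho>\rho_+$, there is a single condensate and $m_{\max}/L$ converges in law to a variable taking the two values $\rho-\rho_\pm$, with probabilities proportional to

$$
(1\pm\sigma^*)\,(\rho-\rho_\pm)^{-\gamma}. \tag{14}
$$

By (b), the boundary of the anomalous regime moves from $\gamma=3$ to $\gamma=31/15$ at the Ising critical point, and the Gaussian regime disappears.

By (c), the limiting mean of $m_{\max}/L$ rises from $0$ to $\rho_+-\rho_-$ across the coexistence interval. It returns to $0$ as $\rho\downarrow\rho_+$, because (14) then concentrates on the dense fluid. Thus the condensate replaces phase separation inside the interval, and collapses when the density passes $\rho_+$.

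*Proof.* Let $\pi_x$ be the conditional probability that $x$ is occupied, given the rest. Then $h_x=2\pi_x$ and $\varphi_x=\mu\pi_x$. Applying Lemma 1(a) to $1\{\sigma_x=1\}-\pi_x$ gives

$$
\bar h=2s/\mu,\qquad\nu\big(|\Phi-\mu(L+\Theta)/2|>u\big)\le Ce^{-cu^2/L}. \tag{15}
$$

**Case I: $\beta<\beta_c$.** By monotone coupling, the effect of the boundary condition on $\Delta$ is at most $\sum_{x\in\Delta}\langle\sigma_x\rangle_D^+$. The plus-boundary magnetisation at the centre of a cube decays exponentially in its radius [17]. So the fluid is weakly mixing, and (15) gives $h_c=1$.

**Case II: $d=2$, $\beta=\beta_c$.** We use a theorem of Camia, Garban and Newman [18]. Let $\Theta_r$ be the magnetisation in a square of side $r$ with plus or free boundary conditions. Then $\Theta_r/r^{15/8}$ converges to a non-degenerate limit, together with all its exponential moments.

To pass to the torus we tile it, as in [18]. Fix $n$ and place $n^2$ mutually non-adjacent squares of side $\lfloor\ell/n\rfloor-2$. The other $O(n\ell)$ spins contribute $o(L^{15/16})$ to $\Theta$. By the FKG inequality, setting them to $+1$ increases the conditional exponential moments of the squares. Hence

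$$
\limsup_{L\to\infty}E\exp\big(n^{15/8}\,\Theta/L^{15/16}\big)\le C^{n^2}.
$$

Together with spin-flip symmetry this gives tightness. Markov's inequality with $n$ of order $u^8$ gives the tail bound.

By Griffiths' inequality, $E\cosh(\Theta/L^{15/16})$ is at least its value in the free square of side $\ell$, whose limit exceeds $1$. The last display gives uniform integrability, so $X\not\equiv0$.

By (15), $\Pi$ is the point mass at $(\mu/2,1)$, and $(\Phi-\mu L/2)/L^{15/16}\to\mu X/2$. Now $1/(\gamma-1)\ge15/16$ exactly when $\gamma\le31/15$. So (12) gives the first two assertions.

If $\gamma>31/15$, then $a_L=o(L^{15/16})$. Given the spins, $S$ is a sum of $(L+\Theta)/2$ independent masses, so $S=\mu(L+\Theta)/2+O_P(a_L)$. In Theorem 1(b) the weight $\bar hw1\{S\le M\}$ is bounded and tends in probability to a positive constant. The drawn configuration is therefore asymptotically distributed as $\nu$. The condensate has mass $M-S+m_x$, with $m_x=O_P(1)$. This proves the third assertion, since $X$ is symmetric.

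**Case III: $\beta>\beta_c$.** We use Pisztora's theorem, which is known for the Ising model at all $\beta>\beta_c$ and $d\ge2$ [19]. In a cube of side $\ell$, the free random-cluster measure has a cluster of at least $(\sigma^*-\varepsilon)L$ sites, except with probability at most $e^{-c\ell^{d-1}}$. This event is increasing, so the bound also holds on the torus.

The spins are obtained by giving the clusters independent uniform signs. Suppose that the largest cluster has at least $(\sigma^*-\varepsilon)L$ sites and that $|\Theta|<(\sigma^*-3\varepsilon)L$. Flipping the sign of that cluster preserves the measure and makes $|\Theta|>(\sigma^*+\varepsilon)L$. By (6) and (15), this last event has probability at most $Ce^{-cL}$. Therefore

$$
\nu\big(\big|\,|\Theta|/L-\sigma^*\big|>3\varepsilon\big)\le Ce^{-c\ell^{d-1}}.
$$

By (15), every $\rho\ne\rho_\pm$ is a gap density. By symmetry, $\Pi$ gives weight $1/2$ to each of the points $(\rho_\pm,1\pm\sigma^*)$. Substituting in (9) proves (c). ∎

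The scaling limits of the critical spin correlations on the torus are computed in [20]. We have not needed them.

## 6 Condensation in the Canonical Ensemble: General Case

### 6.1 Isolating the condensate

Let $\mathbf m^x$ be the configuration obtained from $\mathbf m$ by replacing $m_x$ with $k_x=M-S+m_x$. Note that $k_x$ does not depend on $m_x$.

**Proposition 2.** If $\rho$ is a gap density, then uniformly over functions $F$ with $|F|\le1$,

$$
E[F;\,S=M]=AL^{-\gamma}\sum_xE\big[h_x\,w\,1\{S\le M\}\,F(\mathbf m^x)\big]+o(L^{1-\gamma}). \tag{16}
$$

*Proof.* Take $\varepsilon$ from (7). Choose $\delta<\varepsilon$ so that Lemma 2 holds with $n=\gamma$. Call a site *large* if its mass exceeds $\delta L$.

If $S=M$ and $L$ is large, then either $|S-\Phi|>\varepsilon L$ or $|s-\rho|\le2\varepsilon$. By Lemma 2 and (7), the event that $S=M$ and no site is large has probability $o(L^{1-\gamma})$.

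For $x\ne y$, conditioning on all masses other than $m_x$ gives

$$
\nu(S=M,\ x\text{ and }y\text{ large})\le C_0\sup_{k>\delta L}f(k)\;\nu(m_y>\delta L)\le CL^{1-2\gamma}.
$$

Summing over pairs gives $O(L^{3-2\gamma})$, which is $o(L^{1-\gamma})$ because $\gamma>2$.

It remains to treat exactly one large site. By (4), the case where that site is $x$ contributes

$$
E\Big[f(k_x)\,h_x(k_x)\,1\{k_x>\delta L,\ \max_{y\ne x}m_y\le\delta L\}\,F(\mathbf m^x)\Big]. \tag{17}
$$

If $\eta_L\to0$ slowly enough, the event

$$
\mathcal G=\{m_{\max}\le\eta_LL,\ \ |S-\Phi|\le\eta_LL,\ \ |s-\rho|>3\varepsilon\}
$$

has probability tending to one. On $\mathcal G$ we have $k_x/L=\rho-s+o(1)$ uniformly. Hence, on $\mathcal G$ and for large $L$, the indicator in (17) equals one exactly when $w>0$. In that case $S\le M$ and

$$
f(k_x)h_x(k_x)=AL^{-\gamma}h_xw\,(1+o(1)).
$$

Off $\mathcal G$, both the integrand in (17) and $AL^{-\gamma}h_xw$ are $O(L^{-\gamma})$. So (17) differs from the corresponding term of (16) by $o(L^{-\gamma})$, uniformly in $x$. Sum over $x$. ∎

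*Proof of Theorem 1.* By (7), $\Pi$ gives no weight to $|s-\rho|<3\varepsilon$. The bounded function $w$ is therefore continuous $\Pi$-almost everywhere. Also, $w1\{S>M\}\to0$ in probability. Taking $F=1$ in (16) proves (a).

Dividing (16) by its value at $F=1$ proves the total variation statement in (b). The law of $(\mathbf m,x)$ has bounded density with respect to $\nu$ times the uniform measure. So the drawn configuration has largest mass $O_P(L^{1/(\gamma-1)})$, and $k_x/L=\rho-s+o_P(1)$. This gives (9).

For (c) and (d), define

$$
Y(n)=E\big[h_0\,1\{S-m_0=n\}\big].
$$

By (4) and the uniform convergence $h_0(m)\to h_0$, we have as $m\to\infty$

$$
p(m)=(1+o(1))\,f(m)\,\frac{Y(M-m)}{\nu(S=M)}. \tag{18}
$$

Put $g_x=h_x1\{m_x=0\}/(f(0)h_x(0))$ and $\bar g=L^{-1}\sum_xg_x$. By (4) and translation invariance, $Y(n)=E[\bar g;\,S=n]$. The conditional mean of $g_x$ is $h_x$, so Lemma 1(a) gives $\bar g-\bar h=o_P(1)$. Changing one mass changes $\bar g$ by $O(1/L)$. Proposition 2 at density $\rho-y$, with $F=\bar g$, therefore gives

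$$
Y(M-m)=AL^{1-\gamma}\big(I_2(\rho-y)+o(1)\big).
$$

With (18) and (a), this proves (c).

For $m\ge\delta L$, (18) and (a) give uniformly

$$
L\,p(m)=(1+o(1))\,\frac{(L/m)^\gamma}{I_1(\rho)}\,Y(M-m). \tag{19}
$$

Fourier inversion reads

$$
a_LY(n)=\frac1{2\pi}\int_{-\pi a_L}^{\pi a_L}e^{-itn/a_L}\,E\big[h_0e^{it(S-m_0)/a_L}\big]\,dt. \tag{20}
$$

This is bounded by Lemma 3, which proves (d). ∎

### 6.2 The peak for $2<\gamma\le3$

**Proposition 3.** Let $2<\gamma\le3$. For every interaction, every fixed real $t$, and $j=0,1$,

$$
E\big[\bar h^{\,j}e^{itS/a_L}\big]=E\big[\bar h^{\,j}e^{it\Phi/a_L-\bar h\Psi(t)}\big]+o(1). \tag{21}
$$

*Proof.* Put $u=t/a_L$. From (2),

$$
\sum_kf(k)(e^{iuk}-1-iuk)=-\frac{\Psi(t)+o(1)}{L}.
$$

For $\gamma<3$ this follows by comparison with $\int_0^\infty k^{-\gamma}(e^{iuk}-1-iuk)\,dk=\Gamma(1-\gamma)(-iu)^{\gamma-1}$. For $\gamma=3$ the sum is asymptotic to $-\frac12Au^2\ln(1/|u|)$.

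In both cases the absolute values of the terms sum to $O(1/L)$, while each fixed term is $O(u^2)=o(1/L)$. Inserting the factor $h_x(k)$ therefore multiplies the leading term by its limit $h_x$. Uniformly in $x$ and in the other masses,

$$
E\big[e^{iu(m_x-\varphi_x)}\mid\text{rest}\big]=1-\frac{h_x\Psi(t)+o(1)}{L}. \tag{22}
$$

We now redraw every mass once, one class at a time. Start from $\mathbf m^{(0)}$ with law $\nu$. Obtain $\mathbf m^{(i)}$ from $\mathbf m^{(i-1)}$ by redrawing the masses in $B_i$ from their conditional law. Every $\mathbf m^{(i)}$ has law $\nu$. Define

$$
\Phi_i=\sum_{x\in B_i}\varphi_x,\qquad \bar h_i=\frac1L\sum_{x\in B_i}h_x,\qquad D_i=\sum_{x\in B_i}m_x^{(i)}-\Phi_i(\mathbf m^{(i-1)}).
$$

By Lemma 1(b), each step changes each $\Phi_i$ by $O_P(L^{1/2})=o_P(a_L)$, and each $\bar h_i$ by $o_P(1)$. The masses in $B_i$ do not change after step $i$. Hence

$$
S(\mathbf m^{(\kappa)})=\Phi(\mathbf m^{(0)})+\sum_{i=1}^\kappa D_i+o_P(a_L),\qquad \bar h(\mathbf m^{(\kappa)})=\bar h(\mathbf m^{(0)})+o_P(1).
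$$

Given the first $i-1$ steps, $D_i$ is a sum of independent variables. By (22), its conditional characteristic function at $u$ is

$$
e^{-\bar h_i(\mathbf m^{(i-1)})\Psi(t)}+o(1)=e^{-\bar h_i(\mathbf m^{(0)})\Psi(t)}+o_P(1).
$$

All these quantities are bounded, since $\operatorname{Re}\Psi\ge0$. Evaluate the left side of (21) at $\mathbf m^{(\kappa)}$, and take conditional expectations successively for $i=\kappa,\dots,1$. Since $\sum_i\bar h_i=\bar h$, the result is the right side. ∎

*Proof of Theorem 2.* For fixed $t$, the bound $m_0=O_P(1)$ and translation invariance give

$$
E\big[h_0e^{it(S-m_0)/a_L}\big]=E\big[\bar h\,e^{itS/a_L}\big]+o(1). \tag{23}
$$

Insert (21) in (20). Lemma 3 dominates the integrand of (20). The function $C\exp(-\operatorname{Re}\Psi(t)/C_0)$ is integrable and dominates its approximation. By dominated convergence, uniformly in $n$,

$$
a_LY(n)=E\big[\bar h\,V_\gamma^{\bar h}((\Phi-n)/a_L)\big]+o(1).
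$$

With (19), this is (11).

Suppose that $\Pi$ is a point mass. The functions $V_\gamma^h$ are bounded, vanish at infinity, and depend continuously on $h$ in the supremum norm. So we may replace $\bar h$ by $h_c$ in (11). The expectation is then $o(1)$ unless $m/L$ is close to $\rho-\rho_c$. Since $I_1(\rho)=h_c(\rho-\rho_c)^{-\gamma}$, we obtain (12).

Put $\xi_L=(\Phi-c_L)/a_L$. If $\xi_L\to0$ in probability, (12) gives the stated shape by uniform continuity.

Conversely, the stated shape and (12) give $EV_\gamma^{h_c}(z+\xi_L)\to V_\gamma^{h_c}(z)$ for every $z$. Both sides are probability densities in $z$, so they converge in $L^1$ by Scheffé's lemma. The Fourier transform of $V_\gamma^{h_c}$ has no zeros. Hence $Ee^{it\xi_L}\to1$ for every $t$, and $\xi_L\to0$ in probability. ∎

### 6.3 Weakly mixing fluids

*Proof of Theorem 3.* Appendix C shows that $\Phi=\rho_cL+O_P(L^{1/2})$. For $\gamma>3$ it also shows that $(S-\rho_cL)/L^{1/2}$ converges to a centred Gaussian of variance $\chi\in(0,\infty)$. For $\gamma\le3$ we use Proposition 3 instead. In both cases $(\rho_cL-S)/a_L$ converges in law to the density $G$, and $\bar h\to h_c$.

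Lemma 3, (20) and (23) now give, uniformly in $n$,

$$
a_LY(n)=h_c\,G\Big(\frac{\rho_cL-n}{a_L}\Big)+o(1),\qquad a_L\,\nu(S=n)=G\Big(\frac{\rho_cL-n}{a_L}\Big)+o(1).
$$

The second formula follows by the same inversion without the factor $h_0$.

Substituting the first formula in (19), and simplifying as for (12), gives the peak in (a). The rest of (a) is Theorem 1(c). Substituting both formulas in (18) gives (b), since $G(0)>0$. ∎

## 7 Discussion

The interaction affects the size of the condensate through the pair $(s,\bar h)$. For $\gamma\le3$ it affects the peak through the fluctuations of $\Phi$. The two regimes of [1] are those of a fluid with short-range correlations. At a critical point the condensate can inherit the fluctuations of the order parameter. At phase coexistence its macroscopic size need not be self-averaging.

The results have three limits. First, we treat integer masses and bounded interactions; unbounded interactions can spread the condensate over many sites [9]. Second, for a general interaction we say nothing about densities in $[\rho_-,\rho_+]$ that are not gap densities, apart from Theorem 3(b). Third, we do not resolve the onset window $a_L\ll M_{ex}\ll L$, which is understood for product weights [7, 8].

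Stretched exponential weights are a natural next case. The cost of the condensate would then compete with the cost of an interface, and we expect Theorem 4(c) to change when the stretching exponent exceeds $(d-1)/d$. We have not proved this.

## Appendix A: Proof of Lemma 2

Choose $K$ such that $e_K=\sum_{k>K}kf(k)$ satisfies $C_0e_K\le\varepsilon/(8\kappa)$. Let $S'=\sum_xm_x1\{m_x\le K\}$, and let $\Phi'$ be the sum of the conditional means of its terms. Then $0\le\Phi-\Phi'\le\varepsilon L/8$. By Lemma 1(a), $|S'-\Phi'|\le\varepsilon L/4$ except with probability $Ce^{-cL}$. Since $S\ge S'$, the second assertion follows.

For the first, put

$$
\zeta_x=m_x1\{K<m_x\le\delta L\},\qquad\theta=\frac{\gamma-2}{2},\qquad\lambda=\frac{\theta\ln L}{\delta L}.
$$

Use $e^{\lambda k}-1\le2\lambda k$ for $k\le1/\lambda$, and $e^{\lambda k}\le L^\theta$ for $1/\lambda<k\le\delta L$. For large $L$,

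$$
E[e^{\lambda\zeta_x}\mid\text{rest}]\le1+2\lambda C_0e_K+C\lambda^{\gamma-1}L^\theta\le e^{\lambda\varepsilon/(3\kappa)},
$$

because $\lambda^{\gamma-2}L^\theta\to0$. Conditional independence within a class gives

$$
\nu\Big(\sum_{x\in B_i}\zeta_x>\frac{\varepsilon L}{2\kappa}\Big)\le e^{-\lambda\varepsilon L/(6\kappa)}=L^{-\theta\varepsilon/(6\kappa\delta)}.
$$

For small $\delta$ this is $O(L^{-n})$. On $\{m_{\max}\le\delta L\}$ we have $S=S'+\sum_x\zeta_x$. Outside the exceptional events, $|S-\Phi|\le7\varepsilon L/8$. ∎

## Appendix B: Proof of Proposition 1

Tile the torus with cubes of fixed side $n$, leaving $o(L)$ sites over. Delete the terms of $H$ that do not lie inside a single cube. For large $L$ this changes every probability by a factor of at most $e^{CL/n}$. The total masses of the cubes become independent and identically distributed, with full support.

For $\lambda\ge0$, let $n^dq_n(\lambda)$ be the logarithm of the Laplace transform of the mass of one cube. The comparison shows that

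$$
q(\lambda)=\lim L^{-1}\ln Ee^{-\lambda S}
$$

exists and that $|q-q_n|\le C/n$ uniformly in $\lambda$. Put $J=\sup_{\lambda\ge0}(-\lambda\rho-q(\lambda))$, and define $J_n$ from $q_n$ in the same way.

Fix $\rho'\in(\rho,\rho_-)$. By (6) and Lemma 2, $\nu(S\le\rho'L)\le Ce^{-cL}$. Hence $q(\lambda)\le\max(-c,-\lambda\rho')$, and so $J>0$. The function $q$ is continuous and bounded below, so the supremum is attained at some $\lambda_0>0$.

For large $n$ we have $J_n>0$, so $\rho n^d$ is less than the mean mass of a cube. Require the leftover sites to be empty, tilt the law of each cube exponentially to have mean $\rho n^d$, and correct it by $o(1)$ so that the total mean is $M$. The lattice local limit theorem gives $\nu(S=M)\ge e^{-L(J_n+C/n)-o(L)}$. Letting $n\to\infty$,

$$
\nu(S=M)\ge e^{-LJ-o(L)}.
$$

By (4), $\nu(S=M,\,m_x=k)\le Cf(k)\,\nu(S=M-k)$. Summing over $x$ and $k\ge\delta L$, and applying Chernoff's bound at $\lambda_0$,

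$$
\nu(S=M,\ m_{\max}\ge\delta L)\le CL\,\nu(S\le M-\delta L)\le e^{-L(J+\lambda_0\delta)+o(L)}.
$$

Dividing the two bounds proves the proposition. ∎

## Appendix C: Fluctuations of a Weakly Mixing Fluid

A cube of side at most $\ell-2R$ embeds in the torus together with its boundary. Apply weak mixing to such cubes. It gives $E\varphi_0=\rho_c+O(e^{-c\ell})$. It also gives exponential decay of $\mathrm{Cov}(\varphi_x,\varphi_y)$ in the torus distance, uniformly in $L$. Hence $\Phi=\rho_cL+O_P(L^{1/2})$.

Let $\gamma>3$. By (4), the masses have uniformly bounded moments of some order above two. For sites more than $R$ apart, conditioning twice gives $\mathrm{Cov}(m_x,m_y)=\mathrm{Cov}(\varphi_x,\varphi_y)$. So the covariances of the masses are summable, uniformly in $L$.

Let $Q$ be a cube of side $\ell-\lceil\sqrt\ell\,\rceil$. The mass outside $Q$ has mean $\rho_c(L-|Q|)+o(1)$ and variance $o(L)$. By weak mixing, the laws of the masses in $Q$ under $\nu$ and under the infinite-volume Gibbs state differ by at most $CLe^{-c\sqrt\ell}$ in total variation.

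We use the following case of Bolthausen's theorem [21]. Suppose a stationary field on $\mathbb Z^d$ has a moment of order above two. Suppose that its strong mixing coefficient between a set of at most four sites and any other set decays exponentially in their distance. Then its centred sums over cubes, divided by the square root of the volume, converge to a Gaussian whose variance is the sum of the covariances.

Weak mixing supplies the hypothesis. Thus $(S-\rho_cL)/L^{1/2}$ converges to a centred Gaussian of variance $\chi<\infty$. Finally, Lemma 3 gives $e^{-\chi t^2/2}\le Ce^{-c|t|}$ for all $t$, so $\chi>0$. ∎
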